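\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\pl}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\capD}{\operatorname{cap}_D}

\newtheorem{main}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}

\begin{document}

\title[Periodic holes and arbitrary collision frequency]{Homogenization of the linear Boltzmann equation in a periodically perforated domain\\ for all collision frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}


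\keywords{Linear Boltzmann equation, Periodic homogenization, Mass loss rate, Capacity, Renewal equation}

\subjclass[2020]{82C70, 35B27 (82C40, 60K05, 47D06)}

\begin{abstract}
Consider the linear Boltzmann equation in $\R^d$, $d\ge2$, outside absorbing balls centered on a lattice. Assuming only that the radius of the balls is small compared with the period, we give an asymptotic equivalent of the exponential mass loss rate which is uniform over all collision frequencies. It joins the renewal exponent found by Bernard, Caglioti and Golse in the planar Boltzmann-Grad scaling to the capacity term of Cioranescu and Murat. We also obtain the homogenized dynamics, with strong convergence uniformly in time. Unless collisions become negligible, the total mass is described up to a relative error that vanishes uniformly on $0\le t<+\infty$. This answers the question of Bernard, Caglioti and Golse on homogenization in the highly collisional regime.
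\end{abstract}

\maketitle

\section{Introduction}

The rate at which a periodic array of small holes absorbs a population of particles depends on how the particles move between the holes. Two theories are available, and we recall them before stating the problem that connects them.

For Brownian particles, the effect of a hole is measured by its capacity. When the holes have the critical size, the diffusion equation acquires an absorption term, the ``strange term'' of Cioranescu and Murat \cite{CM}. See \cite{Jing} for a unified treatment of all sizes.

For particles moving on straight lines, the relevant quantity is the cross-section, and the alignment of the holes matters. The free path length has a limiting law in the Boltzmann-Grad scaling, with a tail of order $1/t$ \cite{BGW,GW,CG,BZ,MS}. Bernard, Caglioti and Golse \cite{BCG} added collisions at a fixed frequency $\s>0$, for holes of radius $\e^2$ centered on $\e\mathbb{Z}^2$. They identified the weak limit of the distribution function by means of an equation with one additional variable. They proved that the total mass converges locally in time, and that its limit behaves like $Ce^{\xi_\s t}$ for large $t$, where $\xi_\s<0$ and $\xi_\s\to-2$ as $\s\to+\infty$. Another proof of the decay of the limit is given in \cite{Golse}. For $\e>0$, an exponential upper bound due to Bernard is reported in \cite{BCG}; see also the thesis \cite{Bernard}.

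In \cite{BCG} the limits are taken in a fixed order: first $\e\to0$, then $t\to+\infty$, and last $\s\to+\infty$. The final section of that paper asks for other dimensions and lattices, and for scalings in which homogenization is combined with a large collision frequency. Combined limits have been studied for oscillating coefficients \cite{GM,BBP,BH}, and the diffusion limit for optically thin inclusions in \cite{BBGS}. For absorbing targets, the physics literature shows that the mean capture time is not monotone in the collision frequency \cite{TVB,RBV}. We know of no theorem answering the question of \cite{BCG}, which we take in the following form.

\smallskip
\noindent\textbf{Problem.} Find the homogenized dynamics and the mass loss rate when the radius of the holes is small compared with the period, without assuming any relation between these two lengths and the collision frequency.

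\smallskip
We solve this problem in every dimension $d\ge2$ and for every lattice. In the geometry of \cite{BCG}, with isotropic scattering, we find that the decay rate $\la$ of the problem with holes satisfies
\begin{equation}\label{intro}
\frac1\la\sim\frac1{|\xi_\s|}+\frac{\s\e^2|\ln\e|}{\pi}\qquad\text{as }\e\to0,\ \text{uniformly in }\s\in(0,+\infty).
\end{equation}
Thus, for the decay rate, the limits $\e\to0$ and $t\to+\infty$ commute, while the limits $\e\to0$ and $\s\to+\infty$ do not. For large $\s$, the rate is close to $2$ only as long as $\s\e^2|\ln\e|$ is small.

\section{The model}

Let $d\ge2$ and let $\cL\subset\R^d$ be a lattice of covolume $1$. We write $B_a$ for the closed ball of radius $a$ centered at $0$, and $\omega$ for the volume of the unit ball of $\R^{d-1}$. The sphere $V=\mathbb{S}^{d-1}$ carries its uniform probability measure $dv$, and $\av\phi=\int_V\phi\,dv$. In the domain $Z=\R^d\setminus(\e\cL+B_a)$ we consider
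$$
(\Xi)\quad\left\{
\begin{array}{ll}
\pl_tf+v\cdot\nabla_xf+\s(f-Kf)=0,&t>0,\ (x,v)\in Z\times V,\\[2pt]
f=0,&x\in\pl Z,\ v\cdot n_x>0,\\[2pt]
f|_{t=0}=f^{in},
\end{array}\right.
$$
where the unit normal $n_x$ points into $Z$. Solutions are extended by $0$ in the holes. As in \cite{BCG}, $K\phi(v)=\int_Vk(v,w)\phi(w)dw$, with
\begin{equation}\label{kernel}
k\in L^2(V\times V),\qquad k(v,w)=k(w,v)\ge0,\qquad K1=1.
\end{equation}
Set $L=I-K$. In order that a diffusion matrix be defined, we also assume that
\begin{equation}\label{irr}
\ker L\ \text{consists of the constants}.
\end{equation}
This holds for instance if $k>0$ a.e. Since $K$ is a compact self-adjoint contraction, there is $c_0>0$ with $\av{\bar\phi L\phi}\ge c_0\av{|\phi-\av\phi|^2}$. Define $b\in L^2(V;\R^d)$ and the diffusion matrix $D$ by
$$
Lb=v,\qquad\av b=0,\qquad D=\av{b\otimes v}.
$$
The matrix $D$ is symmetric and positive definite. It equals $I/d$ when $k=1$.

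The free path length is $\tau(x,v)=\inf\{t\ge0\,|\,x-tv\notin Z\}$. Put $U_0(t)\phi=\phi(x-tv,v)$ and $U(t)=\ind_{\tau>t}U_0(t)$. The mild solution of $(\Xi)$ is $f(t)=\bS(t)f^{in}$, where
\begin{equation}\label{dyson}
\bS(t)=e^{-\s t}\sum_{m\ge0}\s^m\,U*(KU)^{*m}(t)
\end{equation}
and $*$ is the convolution in time on $\R_+$. Replacing $U$ with $U_0$ gives the semigroup $\bS_0(t)$ of the equation without holes. Both are contractions in every $L^p$. The \emph{mass loss rate} is
$$
\la=\la(\e,a,\s)=-\lim_{t\to+\infty}\frac1t\ln\|\bS(t)\|_{L^2\to L^2}.
$$
Theorem \ref{mass} will justify this name. We shall use the parameters
$$
r=\frac a\e,\qquad\ell=\frac{\e^d}{a^{d-1}},\qquad\alpha=\s\ell,\qquad\beta=\s a .
$$
The length $\ell$ is the scale of the distance that a ray covers before it meets a hole. Hence $\alpha$ counts the collisions over that distance, while $\beta=\alpha r^d$ counts the collisions over the radius of a hole. The case treated in \cite{BCG} is $d=2$, $\ell=1$, with $\alpha$ fixed.

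\section{The main results}

We first recall two facts on free paths. By \cite[Theorem 1.1]{MS}, there is a continuous nonincreasing function $p$, independent of $\cL$, with $p(0)=1$ and $p(+\infty)=0$, which has the following property. For $\e=1$, a.e. $x$, each $t\ge0$ and each $\phi\in L^1(V)$,
\begin{equation}\label{MSlim}
\int_V\ind_{r^{d-1}\tau(x,v)>t}\,\phi(v)dv\to p(t)\av\phi\qquad\text{as }r\to0 .
\end{equation}
By \cite{BGW,GW}, $p(t)\ge c/t$ for $t\ge1$. The Laplace transform $\hat p$ therefore decreases from $+\infty$ to $0$ on $(0,+\infty)$, and $z\hat p(z)<1$. Following \cite{BCG}, define $\zeta(\alpha)\in(0,\alpha)$ by
$$
\alpha\,\hat p(\alpha-\zeta(\alpha))=1 .
$$
For $d=2$, the exponent of \cite{BCG} is $\xi_\s=-\zeta(\s)$.

For $d\ge3$ we also need the problem of a single black sphere in a scattering medium, which is familiar in neutron transport and aerosol physics \cite{Davison,FS}. For $\beta>0$, let $u_\beta$ be the smallest nonnegative mild solution of
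$$
v\cdot\nabla_yu+\beta Lu=0\ \text{ for }|y|>1,\qquad u=1\ \text{ for }|y|=1,\ v\cdot y>0 .
$$
It is given by the series (\ref{ubeta}) below, and $0\le u_\beta\le1$. Define the \emph{kinetic capacity}
$$
\cC(\beta)=\int_{|y|=1}\int_{v\cdot y<0}(1-u_\beta)|v\cdot y|\,dv\,dS(y),\qquad\cC(0)=\omega .
$$
Let $\capD$ be the minimum of $\int D\nabla u\cdot\nabla u$ over the $u\in\dot H^1(\R^d)$ equal to $1$ on $B_1$.

\begin{Prop}\label{coef}
The function $\zeta$ is continuous, $\zeta(\alpha)\sim\alpha$ as $\alpha\to0$, and $\zeta(\alpha)\to\omega$ as $\alpha\to+\infty$. For $d\ge3$, the function $\cC$ is continuous and positive on $[0,+\infty)$, and $\beta\,\cC(\beta)\to\capD$ as $\beta\to+\infty$.
\end{Prop}

For $d=2$, the two limits of $\zeta$ are in \cite{BCG}. The effective absorption rate $\La$ is now defined by
\begin{equation}\label{Lambda}
\frac1\La=\frac\ell{\zeta(\alpha)}+\frac{\s\e^2\ln(\e/a)}{2\pi\sqrt{\det D}}\quad(d=2),\qquad\quad
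\La=\frac{\zeta(\alpha)}\ell\,\frac{\cC(\beta)}\omega\quad(d\ge3).
\end{equation}

Finally, let $F$ be the solution of the homogenized problem of \cite{BCG} on the extended phase space. In mild form, with $t\wedge s=\min(t,s)$, this problem reads
$$
(\Sigma)\quad
\begin{aligned}
F(t,s,x,v)=\s e^{-\s s}p\Big(\frac{t\wedge s}\ell\Big)\Big(&\ind_{t<s}f^{in}(x-tv,v)\\
&+\ind_{s<t}\int_0^\infty KF(t-s,s',x-sv,v)ds'\Big),
\end{aligned}
$$
and it is solved by iteration.

In all that follows, $d$, $\cL$ and $k$ are fixed. \emph{Limits are taken along an arbitrary sequence of parameters $(\e,a,\s)$ such that $r\to0$}, whose index is not written.

\begin{main}\label{homog}
Let $f^{in}\in L^2(\R^d\times V)$.
\begin{enumerate}
\item If $\alpha$ and $1/\s$ are bounded, then
$$
\sup_{t\ge0}\Big\|f(t)-\int_0^\infty\frac{\ind_{\tau>t\wedge s}}{p((t\wedge s)/\ell)}F(t,s)\,ds\Big\|_{L^2}\to0 .
$$
\item Assume that $\alpha\to+\infty$, and set $t_*=\s^{-1}+\s\e^2$. Then $\La t_*\to0$ and, whenever $T/t_*\to+\infty$,
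$$
\sup_{t\ge T}\big\|\bS(t)-e^{-\La t}\bS_0(t)\big\|_{L^2\to L^2}\to0 .
$$
If moreover $\e\to0$, then $\sup_{t\ge0}\|f(t)-e^{-\La t}\bS_0(t)f^{in}\|_{L^2}\to0$.
\end{enumerate}
\end{main}

Statement (1) is a strong form, uniform in time, of Theorem 1 of \cite{BCG}, whose proof already contains this corrector. The bound on $1/\s$ only fixes the unit of length. Statement (2) covers all the highly collisional scalings. The variable $s$ disappears there, and the holes act as a constant absorption rate. In particular we obtain a kinetic version of the strange term.

\begin{Cor}\label{strange}
Assume that $\e\to0$, $\s\to+\infty$ and $\s\La\to\mathsf m\in[0,+\infty)$. Then, for each $t>0$, $f(\s t)\to\varrho(t)$ in $L^2(\R^d\times V)$, where
$$
\pl_t\varrho-\Div(D\nabla\varrho)+\mathsf m\varrho=0,\qquad\varrho|_{t=0}=\av{f^{in}} .
$$
\end{Cor}

For example, if $d\ge3$, $a=\e^{d/(d-2)}$ and $\s=\beta/a$ with $\beta$ fixed, then $\mathsf m=\beta\,\cC(\beta)$. This tends to the coefficient $\capD$ of \cite{CM} as $\beta\to+\infty$.

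We turn to the total mass $M(t)=\iint f(t)\,dxdv$, and write $M^{in}=\iint f^{in}dxdv$. For $0<\alpha<+\infty$ set
$$
\gamma_\alpha=1-\frac{\zeta(\alpha)}\alpha,\qquad\kappa_\alpha(s)=e^{-\gamma_\alpha s}p(s/\alpha),\qquad A_\alpha=\sum_{m\ge1}\kappa_\alpha^{*m},
$$
and set $A_\infty=1$. The function $\kappa_\alpha$ is a probability density on $\R_+$. The renewal theorem \cite[Chapter XI]{Feller} states that, for a directly Riemann integrable density $\kappa$, the sum $\sum_{m\ge1}\kappa^{*m}$ tends at infinity to the inverse of the mean of $\kappa$. Thus $A_\alpha$ is bounded above and below by positive constants.

\begin{main}\label{mass}
\begin{enumerate}
\item The mass loss rate satisfies
$$
\lim_{r\to0}\ \sup_{\e>0,\ \s>0}\Big|\frac{\la(\e,r\e,\s)}{\La(\e,r\e,\s)}-1\Big|=0 .
$$
\item Assume that $\e\to0$ and $\alpha\to\alpha_0\in(0,+\infty]$. Let $0\le f^{in}(x,v)\le\Phi(|x|)$, where $\Phi$ is bounded and nonincreasing, and $\Phi(|x|)$ is integrable on $\R^d$. If $M^{in}>0$, then
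$$
\sup_{t\ge0}\Big|\frac{M(t)}{M^{in}A_{\alpha_0}(\s t)e^{-\la t}}-1\Big|\to0 .
$$
\item In the same limit, for every $f^{in}\in L^1(\R^d\times V)$,
$$
\sup_{t\ge0}\big|M(t)-M^{in}A_{\alpha_0}(\s t)e^{-\La t}\big|\to0 .
$$
\end{enumerate}
\end{main}

Statement (1) contains (\ref{intro}). For $d\ge3$ it gives five successive regimes:
$$
\begin{array}{c|c|c|c|c|c}
&\alpha\ll1&\alpha\asymp1&\beta\ll1\ll\alpha&\beta\asymp1&\beta\gg1\\ \hline
\la\sim&\s&\zeta(\alpha)/\ell&\omega/\ell&\cC(\beta)/\ell&\capD/(\beta\ell)
\end{array}
$$
In statement (2), the majorant $\Phi$ cannot be replaced by the assumption $f^{in}\in L^1\cap L^\infty$; see section \ref{final}.

Section \ref{cell} collects the tools. The case of bounded $\alpha$ is treated in section \ref{BG}. For $\alpha\to+\infty$, the mass loss rate is computed in section \ref{HC}, and the homogenized equation is derived in section \ref{HE}.

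\section{The problem on the unit cell}\label{cell}

\subsection{Reduction to the torus}

Dividing $t$ and $x$ by $\e$, we reduce to the period $1$, the radius $r$ and the collision frequency $\nu=\s\e$. Both $\la$ and $\La$ are multiplied by $\e$. We use these units from now on, so that
$$
\alpha=\nu r^{1-d},\qquad\beta=\nu r,\qquad t_*=\nu+1/\nu .
$$
Constants $C,c>0$ are uniform along the sequence of parameters. It is enough to prove each convergence along a subsequence of any given subsequence. Hence we assume that $\alpha$, $\beta$ and $\nu$ have limits $\alpha_0$, $\beta_0$ and $\nu_0$ in $[0,+\infty]$.

Let $\T=\R^d/\cL$ and $\Omega=\T\setminus B_r$. Let $Y$ and $Y^*$ be the Voronoi cells at $0$ of $\cL$ and of $\cL^*=\{\xi\,|\,\xi\cdot\cL\subset2\pi\mathbb{Z}\}$. We identify $\T$ with $Y$. The space $\cH=L^2(\T\times V)$ has scalar product $(\cdot,\cdot)$, and $\|\cdot\|$ is an $L^2$ norm or the associated operator norm. We denote by $P$ the average in $x$, and by $\Pi$ the average in $(x,v)$. Set
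$$
\Gamma_\pm=\{(x,v)\in\pl B_r\times V\,|\,\mp v\cdot n_x>0\}.
$$
Integrals on $\Gamma_\pm$ are taken for the measure $|v\cdot n_x|\,dS\,dv$, which has mass $\omega r^{d-1}$. Green's formula reads $\int_{\Omega\times V}v\cdot\nabla_x\phi=\int_{\Gamma_+}\phi-\int_{\Gamma_-}\phi$.

Let $S(t)$ and $S_0(t)$ be the operators $\bS(t)$ and $\bS_0(t)$ acting on periodic functions, that is, on $\cH$. The Bloch decomposition into waves $e^{i\theta\cdot x}\phi$, with $\theta\in Y^*$ and $\phi\in\cH$, represents $\bS(t)$ and $\bS_0(t)$ as direct integrals of operators $S^\theta(t)$ and $S_0^\theta(t)$ on $\cH$. These are given by (\ref{dyson}), with $U^\theta(t)=e^{-it\theta\cdot v}U(t)$ and $U_0^\theta(t)=e^{-it\theta\cdot v}U_0(t)$. Comparing the series term by term gives
\begin{equation}\label{dom}
|S^\theta(t)\phi|\le S(t)|\phi|,\qquad|(S_0^\theta-S^\theta)(t)\phi|\le(S_0-S)(t)|\phi| .
\end{equation}
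As $S^\theta(t)$ is norm continuous in $\theta$, we get $\|\bS(t)\|=\|S(t)\|$. Thus $\la$ is the decay rate of $S$.

In the present units, $M(t)=(S(t)f^{per},1)$, where $f^{per}(x,v)=\e^d\sum_{l\in\cL}f^{in}(\e(x+l),v)$. Under the assumptions of Theorem \ref{mass} (2),
\begin{equation}\label{per}
f^{per}\to f^\circ(v):=\int_{\R^d}f^{in}(x,v)dx\quad\text{in }\cH .
\end{equation}
Indeed, convergence in $L^1$ follows from Riemann sums and density, and $\Phi$ provides a uniform bound in $L^\infty$.

\subsection{Two lemmas on operators}

We write $E\ge0$ when $E$ preserves nonnegative functions. The first lemma is in the spirit of the domination theorem of Dodds and Fremlin \cite{DF}.

\begin{Lemma}\label{small}
Let $0\le E_n\le G_n$ be operators on $\cH$, where $G_n$ converges in norm to a compact operator $G$. If $(E_n1,1)\to0$, then $\|E_n\|\to0$.
\end{Lemma}

\begin{proof}
For unit vectors $\phi,\psi\ge0$ and $N>0$,
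$$
(E_n\phi,\psi)\le N^2(E_n1,1)+\|G_n\ind_{\phi>N}\|+\|\ind_{\psi>N}G_n\|,
$$
where the indicators act by multiplication. The two sets have measure at most $N^{-2}$. Since $G$ is compact, $\|G\ind_X\|+\|\ind_XG\|\to0$ as $|X|\to0$. Let $n$, then $N$, tend to infinity.
\end{proof}

\begin{Lemma}\label{rank}
Let $T>0$, $\la_0\ge0$ and a projection $Q$ of rank one depend on the parameters. Assume that
$$
\|Q\|+\sup_{t\le T}e^{\la_0t}\|S(t)\|\le C,\qquad\|e^{\la_0T}S(T)-Q\|\to0 .
$$
Then $(\la-\la_0)T\to0$ and $\sup_{t\ge T}\|e^{\la t}S(t)-Q\|\to0$.
\end{Lemma}

\begin{proof}
Set $W=e^{\la_0T}S(T)$. The resolvent of $Q$ is uniformly bounded on the circle $|z-1|=\frac12$. Hence the Riesz projection $\tilde Q$ of $W$ for this circle satisfies $\|\tilde Q-Q\|\to0$. It has rank one, is real, and commutes with every $S(t)$. Besides, $W\tilde Q-\tilde Q\to0$ and $W(I-\tilde Q)\to0$. Thus $S(t)\tilde Q=e^{-\la't}\tilde Q$, with $\la'$ real and $(\la'-\la_0)T\to0$. For $t=mT+s$, with $m\ge1$ and $0\le s<T$,
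$$
\|e^{\la't}S(t)-\tilde Q\|=\|e^{\la't}S(t)(I-\tilde Q)\|\le C\big(2\|W(I-\tilde Q)\|\big)^m .
$$
This shows that $\la'=\la$ and proves the lemma.
\end{proof}

\subsection{The equation without holes}

The next estimate is standard. We recall its proof, by the mode by mode method of \cite{BDMMS}, in order to keep track of $\nu$.

\begin{Lemma}\label{mix}
Set $\varpi(\xi)=\nu|\xi|^2/(\nu^2+|\xi|^2)$. For $\theta\in Y^*$ and $t\ge0$,
$$
\|S_0^\theta(t)\|\le Ce^{-c\varpi(\theta)t},\qquad\|S_0^\theta(t)(I-P)\|+\|S_0(t)-\Pi\|\le Ce^{-ct/t_*}.
$$
\end{Lemma}

\begin{proof}
We claim that $\|e^{-t(i\xi\cdot v+\nu L)}\|\le Ce^{-c\varpi(\xi)t}$ on $L^2(V)$ for all $\xi\in\R^d$. By scaling, take $\nu=1$. For a solution $u$, set $\rho=\av u$, $g=u-\rho$ and $j=\av{(\xi\cdot v)g}$. Then $\dot\rho=-ij$ and $\frac{d}{dt}j=-i|\xi|^2\rho/d+O((|\xi|+|\xi|^2)\|g\|)$. Therefore
$$
\frac d{dt}\|u\|^2\le-2c_0\|g\|^2,\qquad\frac d{dt}\operatorname{Im}(j\bar\rho)\le-\frac{|\xi|^2}{2d}|\rho|^2+C(1+|\xi|^2)\|g\|^2 .
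$$
For a small fixed $\delta$, the quantity $\|u\|^2+\delta\operatorname{Im}(j\bar\rho)/(1+|\xi|^2)$ is equivalent to $\|u\|^2$ and decays at the claimed rate.

Apply the claim to $\xi+\theta$ with $\xi\in\cL^*$, noting that $|\xi+\theta|\ge\max(|\theta|,|\xi|/2)$. For $\xi=\theta=0$, use the spectral gap of $L$.
\end{proof}

\subsection{Free paths ending in a hole}

Set $E(x,v)=\ind_\Omega(x)e^{-\nu\tau(x,-v)}$. This is the probability of reaching a hole before the next collision. One has $v\cdot\nabla_xE=\nu E$ in $\Omega\times V$, and $E=1$ on $\Gamma_+$.

\begin{Lemma}\label{paths}
For $r$ small and $\beta\le1$, the function $w=\alpha\av E$ satisfies
$$
w(x)\le C(\nu|x|^{1-d}+1)e^{-\nu|x|/2}\ \text{ on }Y,\qquad0\le\omega-\int_\T w\le\frac C\alpha .
$$
\end{Lemma}

\begin{proof}
The ball $l+B_r$ is at distance $|x-l|-r$ from $x$, and is seen from $x$ under a solid angle at most $C(r/|x-l|)^{d-1}$. The ball with $l=0$ gives the first term of the bound. For $x\in Y$ we have $|x-l|\ge\max(|x|,|l|/2)$. Hence the contribution of the other balls to $\av E(x)$ is at most
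$$
Cr^{d-1}e^{-\nu|x|/2}\sum_{l\ne0}|l|^{1-d}e^{-\nu|l|/4}\le\frac C\alpha e^{-\nu|x|/2}.
$$
By Green's formula, $\nu\int E=\omega r^{d-1}-\int_{\Gamma_-}E$. Only the balls with $l\ne0$ contribute to the last integral, which is thus at most $Cr^{d-1}/\alpha$.
\end{proof}

This gives the part of Proposition \ref{coef} concerning $\zeta$. Let $r\to0$ in Lemma \ref{paths}, with $\alpha=z$ fixed. By (\ref{MSlim}), we obtain $1-z\hat p(z)=\omega/z+O(z^{-2})$. Now take $z=\alpha-\zeta(\alpha)=\hat p^{-1}(1/\alpha)$, which increases continuously from $0$ to $+\infty$ with $\alpha$. Then
$$
\frac{\zeta(\alpha)}\alpha=1-z\hat p(z),\qquad\zeta(\alpha)=\frac{z(1-z\hat p(z))}{z\hat p(z)} .
$$
The first expression tends to $1$ as $z\to0$, because $p(+\infty)=0$. The second tends to $\omega$ as $z\to+\infty$.

\section{The Boltzmann-Grad regime}\label{BG}

In this section $\alpha_0<+\infty$, so that $\nu\to0$ and $\beta\to0$. Time is measured here in units of $1/\nu$: we write $S(t)$, $U(t),\dots$ for $S(t/\nu)$, $U(t/\nu),\dots$ The decay rate becomes $\la/\nu$, and
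\begin{equation}\label{dyson2}
e^tS^\theta(t)=\sum_{m\ge0}U^\theta*(KU^\theta)^{*m}(t).
\end{equation}
The term of order $m$ has norm at most $t^m/m!$.

\subsection{Averaging in operator norm}

The following lemma says that one collision is enough to forget the position in the cell. It takes the place of the velocity averaging argument of \cite{BCG}.

\begin{Lemma}\label{avg}
For each fixed $T$, one has $\|U^\theta*K(I-P)U^\theta(t)\|\to0$ uniformly in $t\le T$ and $\theta\in Y^*$.
\end{Lemma}

\begin{proof}
We first remove the holes. On the Fourier mode $\xi\in\cL^*\setminus\{0\}$, the operator $U_0^\theta*KU_0^\theta(t)$ has an integral kernel of modulus at most
$$
k(v,v')\min\Big(T,\frac{2\nu}{|(\xi+\theta)\cdot(v-v')|}\Big).
$$
Here $|\xi+\theta|\ge c$. For a unit vector $u$, the measure of $\{|u\cdot(v-v')|\le\sqrt\nu\}$ does not depend on $u$ and tends to $0$. Since $k\in L^2$, the Hilbert-Schmidt norms tend to $0$ uniformly. Hence
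\begin{equation}\label{eta}
\eta:=\sup_{t\le T,\ \theta\in Y^*}\|U_0^\theta*K(I-P)U_0^\theta(t)\|\to0 .
\end{equation}

Now let $t\le T$ and $\theta$ depend on the parameters. We may assume that $t\to t_0$. Choose integers $N\to+\infty$ with $N\eta\to0$, and set $\delta=t/N$. For $B=K$ or $B=KP$, define
$$
I_B^\theta=\sum_{j=0}^{N-1}U^\theta(t-(j+1)\delta)\,\big[U_0^\theta*BU_0^\theta(\delta)\big]\,U^\theta(j\delta).
$$
This is $U^\theta*BU^\theta(t)$ with the absorption switched off during the subinterval that contains the collision. By (\ref{eta}), $\|I_K^\theta-I_{KP}^\theta\|\le N\eta\to0$. It remains to prove that $\Delta^\theta=I_B^\theta-U^\theta*BU^\theta(t)$ tends to $0$ in norm. As in (\ref{dom}), $|\Delta^\theta\phi|\le\Delta^0|\phi|$, so that we may take $\theta=0$.

We have $0\le\Delta^0\le U_0*BU_0(t)$. By (\ref{eta}), this upper bound converges in norm to the compact operator $t_0KP$. The function $\chi(s)=(U(s)1,1)$ is nonincreasing with values in $[0,1]$. All the factors above, and their adjoints, map $1$ to a function bounded by $1$. Restoring the absorption on each side of $B$ in turn, we find
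$$
(\Delta^01,1)\le2\sum_{j=0}^{N-1}\delta\,\big(\chi(j\delta)-\chi((j+1)\delta)\big)\le2\delta\to0 .
$$
Lemma \ref{small} concludes the proof.
\end{proof}

Each $K$ in (\ref{dyson2}) stands between two factors $U^\theta$. It may therefore be replaced with $KP$, with an error that vanishes in norm, locally uniformly in $t$.

On functions of $v$, the operator $PU(s)P$ is the multiplication by $q_r(s,v)=\int_\T\ind_{\nu\tau>s}dx$. Set $q(s)=p(s/\alpha_0)$, with $q=0$ if $\alpha_0=0$. By (\ref{MSlim}) and monotonicity in $s$, we have $q_r(s,\cdot)\rightharpoonup q(s)$ in $L^\infty(V)$ weak-$*$ for each $s>0$. Since $K$ is compact, whenever $\theta/\nu$ converges,
\begin{equation}\label{strong}
KP\big(U^\theta(s)-q(s)U_0^\theta(s)\big)P\to0\quad\text{strongly, for each }s>0 .
\end{equation}
After composition with $K$ on the right, this convergence holds in norm.

\subsection{Proof of Theorem \ref{homog} (1)}

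Call $\tilde f$ the function subtracted from $f$ in the statement. Iterating $(\Sigma)$ shows that $\tilde f$ is given by the series (\ref{dyson}), with every factor $U(s)$ except the leftmost replaced by $p(s/\alpha)U_0(s)$. In particular $f^{in}\mapsto\tilde f(t)$ is a contraction. By density, we may assume that the Fourier transform $\widehat{f^{in}}(\xi,v)$ in the original variable $x$ has bounded support. We may also assume that $1/\s$ converges. Notice that $\e=\nu/\s\to0$.

The frequency $\xi$ is a Bloch wave with $\theta=\e\xi$ and $\theta/\nu=\xi/\s$. Its amplitude $\widehat{f^{in}}(\xi,\cdot)$ is invariant under $P$. Apply Lemma \ref{avg}, then (\ref{strong}), to each term of (\ref{dyson2}). By Plancherel's theorem, and dominated convergence in the time variables and in $\xi$, we get $\sup_{t\le T}\|f(t)-\tilde f(t)\|\to0$ for each fixed $T$.

With $\alpha_1=\sup\alpha$, the series for $\tilde f$ also gives
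$$
\|\tilde f(t)\|\le e^{-t}\Big(1+\int_0^te^{\gamma_{\alpha_1}s}A_{\alpha_1}(s)ds\Big)\|f^{in}\|\le Ce^{-ct}.
$$
For $t\ge T$, we have $\|f(t)\|\le\|f(T)\|\le Ce^{-cT}+o(1)$. Letting $T\to+\infty$ ends the proof.\qed

\subsection{The mass loss rate and the total mass}

Take $\theta=0$. Lemma \ref{avg} and (\ref{strong}) give, in norm and locally uniformly in $t$,
\begin{equation}\label{expand}
e^tS(t)=U(t)+U*KPU(t)+U*\Big(\sum_{m\ge1}q^{*m}K^{m+1}P\Big)*U(t)+o(1).
\end{equation}

\emph{The case $\alpha_0=0$.} Here $\|S(t)\|\le(1+t+o(1))e^{-t}$ for each $t$. By the semigroup property, $\liminf\la/\nu\ge1-t^{-1}\ln(1+t)$ for all $t>0$. On the other hand, for $r$ small, the domain contains a slab lying between two lattice hyperplanes. Hence $\|U(t)\|=1$ for all $t$, and $S(t)\ge e^{-t}U(t)$ gives $\la\le\nu$. Thus $\la\sim\nu$.

\emph{The case $\alpha_0>0$.} Write $\gamma,\kappa,A$ for $\gamma_{\alpha_0},\kappa_{\alpha_0},A_{\alpha_0}$, and let $\bar s$ be the mean of $\kappa$. The operators $R(s)=\sum_{m\ge1}\kappa^{*m}(s)K^{m+1}P$ are bounded uniformly in $s$. We claim that $R(s)\to\Pi/\bar s$ in norm as $s\to+\infty$.

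Indeed, $K^{m+1}P=\Pi+(-1)^{m+1}\Pi_-+O(\vartheta^m)$ for some $\vartheta<1$, where $\Pi_-$ is the eigenprojection of $KP$ for $-1$, possibly zero. The renewal theorem, applied to $\kappa$ and to $\kappa*\kappa$, gives
$$
A(s)\to\frac1{\bar s},\qquad\sum_{m\ge1}(-1)^{m+1}\kappa^{*m}(s)=A(s)-2\sum_{m\ge1}\kappa^{*2m}(s)\to0 .
$$
Finally $\sum_m\vartheta^m\kappa^{*m}(s)\to0$, since each $\kappa^{*m}$ is at most $1$ and vanishes at infinity. This proves the claim.

Multiplying (\ref{expand}) by $e^{-\gamma t}$, we find
$$
e^{(1-\gamma)t}S(t)=\iint_{s+s'<t}e^{-\gamma(s+s')}U(s)R(t-s-s')U(s')\,dsds'+O((1+t)e^{-\gamma t})+o(1).
$$
The double integral is bounded. As $t\to+\infty$, it converges in norm to $\bar s^{-1}(\cdot,\phi^*)\phi$, uniformly in the parameters, where
$$
\phi=\int_0^\infty e^{-\gamma s}U(s)1\,ds,\qquad\phi^*=\int_0^\infty e^{-\gamma s}U(s)^*1\,ds .
$$
By the semigroup property, $(\phi,\phi^*)=\int_0^\infty se^{-\gamma s}\av{q_r(s,\cdot)}ds\to\bar s$. Let $T\to+\infty$ so slowly that the term $o(1)$ above vanishes uniformly on $[0,T]$. Lemma \ref{rank} applies with $\la_0=1-\gamma$ and $Q=(\cdot,\phi^*)\phi/(\phi,\phi^*)$, and gives
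\begin{equation}\label{BGspec}
\big(\la/\nu-(1-\gamma)\big)T\to0,\qquad\sup_{t\ge T}\|e^{\la t/\nu}S(t)-Q\|\to0 .
\end{equation}
In both cases we have proved that
\begin{equation}\label{BGrate}
\la\sim r^{d-1}\zeta(\alpha)\qquad\text{if }\alpha_0<+\infty .
\end{equation}

We now prove Theorem \ref{mass} (2) for $0<\alpha_0<+\infty$. By (\ref{per}), (\ref{expand}) and the weak convergence of $q_r$,
$$
e^{(1-\gamma)t}M(t)\to M^{in}A(t)\quad\text{locally uniformly in }t\ge0.
$$
For the term without collision, uniformity holds because this term is monotone in $t$ and $q$ is continuous. For the other terms it follows from dominated convergence in the convolutions. We may choose $T$ so that this convergence is also uniform on $[0,T]$. On that interval, (\ref{BGspec}) allows us to replace $1-\gamma$ with $\la/\nu$.

For $t\ge T$, (\ref{BGspec}) gives $e^{\la t/\nu}M(t)=(Qf^\circ,1)+o(1)$. Since $(f^\circ,\phi^*)\to M^{in}$ and $(\phi,1)\to1$, this tends to $M^{in}/\bar s$. So does $M^{in}A(t)$, uniformly in $t\ge T$. As $A$ is bounded below, the statement follows.

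\section{The mass loss rate in the highly collisional regime}\label{HC}

From now on $\alpha\to+\infty$, and we return to the time unit of section \ref{cell}. Set
$$
c_r=\begin{cases}1/|\ln r|&\text{if }d=2,\\ r^{d-2}&\text{if }d\ge3,\end{cases}\qquad\mu=\min\Big(r^{d-1},\frac{c_r}\nu\Big).
$$
This will be the order of magnitude of $\la$. Since $\mu/\nu\le1/\alpha$ and $\mu\nu\le c_r$, we have $\mu t_*\to0$. We call a sequence of times $T$ \emph{intermediate} if $T/t_*\to+\infty$ and $\mu T\to0$.

\subsection{Mixing precedes absorption}

A Markov process that mixes long before it hits a set has an almost exponential hitting time \cite{Aldous}. We need the following form of this principle.

\begin{Prop}\label{expo}
One has $\la=O(\mu)$. For every intermediate $T$,
$$
\|S_0(T)-S(T)\|\to0,\qquad\sup_{t\ge T}\|e^{\la t}S(t)-\Pi\|\to0 .
$$
\end{Prop}

\begin{proof}
Let $u(t)=S(t)1$. Then $0\le u\le1$, and the energy inequality gives $2c_0\nu\int_0^\infty\|u-\av u\|^2dt\le1$. Let $\chi:\T\to[0,1]$ be Lipschitz and equal to $1$ on $B_{2r}$. Since $\frac d{dt}\int\av u(1-\chi)=-\int\av{vu}\cdot\nabla\chi$ and $\av v=0$,
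$$
1-(S(t)1,1)\le\int\chi+\min\big(t\|\nabla\chi\|_{L^1},\,C\sqrt{t/\nu}\,\|\nabla\chi\|\big).
$$
A cutoff at scale $r$ has $\|\nabla\chi\|_{L^1}\le Cr^{d-1}$ and $\|\nabla\chi\|^2\le Cr^{d-2}$. For $d=2$, a logarithmic cutoff between $2r$ and $\sqrt r$ has $\|\nabla\chi\|^2\le C/|\ln r|$. Therefore
\begin{equation}\label{loss}
1-(S(t)1,1)\le o(1)+C\sqrt{\mu t}\qquad\text{for }\mu t\le1 .
\end{equation}
By Lemma \ref{mix}, $S_0(T)\to\Pi$ in norm. Lemma \ref{small} and (\ref{loss}) give $\|S_0(T)-S(T)\|\to0$. Then Lemma \ref{rank} applies with $\la_0=0$ and $Q=\Pi$. Finally, (\ref{loss}) with $t=\delta/\mu$ and $\delta>0$ small gives $e^{-\delta\la/\mu}\ge\frac12$, so that $\la=O(\mu)$.
\end{proof}

Theorem \ref{mass} (2) for $\alpha_0=+\infty$ follows. For $t\ge T$, use the proposition and (\ref{per}). For $t\le T$, use $M(T)\le M(t)\le M^{in}$ and $\la T\to0$.

\subsection{The cell problem}

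Set $h=\mu\int_0^\infty e^{-\mu t}S(t)1\,dt$. Then $0\le h\le1$, $h=0$ in $B_r$, and
\begin{equation}\label{h}
v\cdot\nabla_xh+\nu Lh=\mu(1-h)\ \text{ in }\Omega\times V,\qquad h=0\ \text{ on }\Gamma_- .
\end{equation}
As $v\cdot\nabla_xh$ is bounded in $\Omega\times V$, the function $h$ has bounded traces. Let $\bar h=(h,1)$, and let
$$
J=\int_{\Gamma_+}h=\mu\int_{\Omega\times V}(1-h)\le\mu
$$
be the flux into the hole. By Proposition \ref{expo}, $\|h-\mu/(\mu+\la)\|\to0$. Hence
\begin{equation}\label{Jla}
\|h-\bar h\|\to0,\qquad\liminf\bar h>0,\qquad J=\mu(1-\bar h)+o(\mu)=\bar h\la+o(\mu).
\end{equation}
It remains to compute $J/\bar h$.

Write $\rho=\av h$, $g=h-\rho$ and $j=\av{vg}$. Multiplying (\ref{h}) by $h$ gives
\begin{equation}\label{energy}
\nu(Lh,h)+\tfrac12\int_{\Gamma_+}h^2=\mu\int h(1-h)\le J,\qquad\text{so that}\quad\|g\|^2\le CJ/\nu .
\end{equation}
Multiply (\ref{h}) by $1$ and by $b$, and average in $v$. Taking into account the jump of $h$ across $\pl B_r$, we obtain in $\mathcal D'(\T)$
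\begin{align}
\Div j&=\mu(\ind_\Omega-\rho)+\av{h\,v\cdot n_x}\delta_{\pl B_r},\label{m0}\\
\nu j+D\nabla\rho&=-\av{b\,v\cdot\nabla_xg}-\mu\av{bg}+\av{b\,h\,v\cdot n_x}\delta_{\pl B_r}.\label{m1}
\end{align}
The surface measure in (\ref{m0}) has total mass $-J$. By (\ref{energy}), the surface density in (\ref{m1}) has norm at most $C\sqrt J$ in $L^2(\pl B_r)$.

\begin{Lemma}\label{split}
One can write $h=\bar h+\rho_1(x)+h_2(x,v)$, with
$$
\int_\T\rho_1=0,\qquad\|\nabla\rho_1\|^2\le C\nu J,\qquad\|h_2\|^2\le CJ/\nu ,
$$
and with $\rho_1=0$ if $\nu_0<+\infty$.
\end{Lemma}

\begin{proof}
Let $\Psi$ be a smooth vector field on $\T$ with mean $0$, and set $N^2=\nu^2\|\Psi\|^2+\|\nabla\Psi\|^2$. Let $\chi$ be a fixed cutoff supported inside $Y$ and equal to $1$ near $0$. In $\Omega$, the field $X=\chi\,r^{d-1}x/|x|^d$ and its divergence are bounded uniformly in $r$. Integrating $\Div(|\Psi|^2X)$ and using Poincar\'e's inequality, we get
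$$
\int_{\pl B_r}|\Psi|^2\le C\|\Psi\|\,\|\nabla\Psi\|\le CN^2/\nu .
$$
Test (\ref{m1}) against $\Psi$. By (\ref{energy}) and $\mu\le\nu$, the pairing of $D\nabla\rho$ with $\Psi$ is at most $CN\sqrt{J/\nu}$ in modulus. By duality,
$$
\sum_{\xi\in\cL^*}\frac{|\xi|^2}{\nu^2+|\xi|^2}|\hat\rho(\xi)|^2\le\frac{CJ}\nu .
$$
If $\nu$ is bounded, this gives $\|\rho-\bar h\|^2\le CJ/\nu$. Otherwise, let $\rho_1$ be the part of $\rho$ with frequencies $0<|\xi|\le\nu$.
\end{proof}

\subsection{Holes smaller than the mean free path}

\begin{Lemma}\label{inner}
If $\beta\to0$, then $Jr^{1-d}=\int_\T w\,(\bar h+\rho_1)+o(1)$, with $w$ as in Lemma \ref{paths}.
\end{Lemma}

\begin{proof}
Green's formula for $hE$ gives $J=\int E\,(\nu Kh+\mu(1-h))$. We have $\mu\le r^{d-1}$, $\|E\|^2\le\int E\le\omega/\alpha$ and $\|h_2\|^2\le C/\alpha$. Hence
$$
\Big|Jr^{1-d}-\int w\,(\bar h+\rho_1)\Big|\le\alpha|(KE,h_2)|+\frac\omega\alpha\le C\sqrt\alpha\,\|KE\|+\frac\omega\alpha .
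$$
By Lemma \ref{paths}, $\av E\le C(R^{1-d}+1/\alpha)$ outside $B_{Rr}$, for each $R>1$. Since $\alpha r^d=\beta$,
$$
\alpha\|\av E\|^2\le CR^d\beta+C(R^{1-d}+1/\alpha).
$$
As $R$ is arbitrary, $\sqrt\alpha\,\|\av E\|\to0$. Finally, for each $N>0$,
$$
\|KE\|\le N\|\av E\|+\|k\ind_{k>N}\|_{L^2}\|E\| .
$$
As $N$ is arbitrary, $\sqrt\alpha\,\|KE\|\to0$.
\end{proof}

\subsection{The flux in dimension two}

\begin{Prop}\label{two}
If $d=2$, then $\displaystyle\frac1\la\sim\frac1{2r}+\frac{\nu|\ln r|}{2\pi\sqrt{\det D}}$.
\end{Prop}

\begin{proof}
Set $c_D=1/(2\pi\sqrt{\det D})$. The right-hand side is of order $1/\mu$. By (\ref{Jla}), it suffices to prove that
\begin{equation}\label{goal}
\bar h=\frac J{2r}+c_D\,\nu J|\ln r|+o(1).
\end{equation}
Notice that $\nu J\le\nu\mu=\min(\beta,1/|\ln r|)$. If $\nu$ is bounded, then $\beta|\ln r|\to0$ and $\rho_1=0$. In that case (\ref{goal}) follows from Lemmas \ref{paths} and \ref{inner}, since $\omega=2$.

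Assume now that $\nu\to+\infty$, and set $\delta=r+1/\nu\to0$. Let $h_{loc}$ be the mean of $\bar h+\rho_1$ on $B_\delta$. We show that the two terms in (\ref{goal}) are $h_{loc}$ and $\bar h-h_{loc}$, up to $o(1)$.

\emph{Step 1: averages at scale $\delta$.} By Lemma \ref{split}, $\|\nabla\rho_1\|+\|h_2\|/\delta\le C\sqrt{\nu J}\to0$. We claim that
\begin{equation}\label{loc}
\int_Y\varphi\,(\bar h+\rho_1-h_{loc})\to0\qquad\text{if }\ |\varphi(x)|\le\frac C{\delta|x|}e^{-|x|/2\delta}.
\end{equation}
Indeed, $u(y)=\bar h+\rho_1(\delta y)-h_{loc}$ has mean $0$ on $B_1$. For integers $1\le m\le C/\delta$, the Sobolev-Poincar\'e inequality gives
$$
\|u\|_{L^4(B_m)}\le Cm\|\nabla u\|_{L^2(B_m)}\le Cm\|\nabla\rho_1\|.
$$
The norm of $|y|^{-1}e^{-|y|/2}$ in $L^{4/3}(B_m\setminus B_{m-1})$ is at most $Ce^{-m/2}$. H\"older's inequality and summation in $m$ prove (\ref{loc}). Using the bound on $h_2$, we deduce that
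\begin{equation}\label{loc2}
\int\varphi\rho=h_{loc}+o(1)\qquad\text{if }\ |\varphi|\le C\delta^{-2}\ind_{B_{C\delta}}\ \text{ and }\int\varphi=1 .
\end{equation}

\emph{Step 2: $h_{loc}=J/2r+o(1)$.} If $\beta_0=0$, then $\varphi=w$ is admissible in (\ref{loc}) by Lemma \ref{paths}, and we apply Lemma \ref{inner}. If $\beta_0>0$, then $\delta\le Cr$. Taking $\varphi=\ind_{B_r}/|B_r|$ in (\ref{loc2}) gives $h_{loc}\to0$. In this case $J/r\le1/(\beta|\ln r|)\to0$ as well.

\emph{Step 3: $\bar h-h_{loc}=c_D\nu J|\ln r|+o(1)$.} Fix a smooth function $G$ on $\R^2$, equal to $0$ on $B_2$ and to $c_D\ln|D^{-1/2}x|$ outside $B_3$. The latter function is a fundamental solution of $\Div(D\nabla\,\cdot)$. Hence $W=\Div(D\nabla G)$ is supported in $B_3$ and has integral $1$. Write $W_s=s^{-2}W(\cdot/s)$. Fix $s_0$ with $B_{4s_0}\subset Y$, and set
$$
\psi(x)=G(x/s_0)-G(x/\delta)+c_D\ln(s_0/\delta).
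$$
This function vanishes outside $B_{3s_0}$ and equals $c_D\ln(s_0/\delta)$ on $B_{2\delta}$. Moreover,
$$
-\Div(D\nabla\psi)=W_\delta-W_{s_0},\qquad\|\psi\|_{L^1}\le C,\qquad\|\nabla\psi\|+\|\nabla^2\psi\|\le C/\delta\le C\nu .
$$
Testing (\ref{m0}) against $\psi$ and (\ref{m1}) against $\nabla\psi$ gives
$$
\int j\cdot\nabla\psi=c_DJ\ln\frac{s_0}\delta+O(\mu),\qquad
\nu\int j\cdot\nabla\psi+\int\rho\,(W_\delta-W_{s_0})=O(\nu\|g\|).
$$
Both $\nu\mu$ and $\nu\|g\|$ tend to $0$. By (\ref{Jla}) and (\ref{loc2}), we get $\bar h-h_{loc}=c_D\nu J\ln(s_0/\delta)+o(1)$. Finally, $\ln(s_0/\delta)=|\ln r|+\ln s_0-\ln(1+1/\beta)$, and
$$
\nu J\ln(1+1/\beta)\le|\ln r|^{-1/2}\sqrt\beta\,\ln(1+1/\beta)\le C|\ln r|^{-1/2}\to0 .
$$
This proves Step 3, and hence (\ref{goal}).
\end{proof}

\subsection{The flux in higher dimension}

\begin{Prop}\label{three}
Let $d\ge3$. If $\beta_0<+\infty$, then $\la r^{1-d}\to\cC(\beta_0)$ and $\cC(\beta_0)>0$. If $\beta_0=+\infty$, then $\beta\la r^{1-d}\to\capD$.
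\end{Prop}

\begin{proof}
Set $2^*=2d/(d-2)$. We may assume that $\bar h\to h_\infty>0$.

\emph{The case $\beta_0=0$.} By (\ref{Jla}) and Lemmas \ref{paths} and \ref{inner}, it suffices to show that $\int w\rho_1\to0$. We may assume that $\nu\ge1$. Lemma \ref{paths} then gives $w\le C|x|^{-d}\ind_{|x|>r}$ on $Y$. By Sobolev's inequality,
$$
\Big|\int w\rho_1\Big|\le C\|w\|_{L^{2d/(d+2)}}\|\nabla\rho_1\|\le Cr^{1-d/2}\sqrt{\nu r^{d-1}}=C\sqrt\beta\to0 .
$$

\emph{Blow-up for $\beta_0>0$.} Set $H(y,v)=h(ry,v)$ and $\tilde J=\beta Jr^{1-d}\le1$. By (\ref{Jla}), $\tilde J=h_\infty\beta\la r^{1-d}+o(1)$. With norms taken on $Y/r$, Lemma \ref{split}, (\ref{energy}) and Sobolev's inequality give
\begin{equation}\label{blow}
\|\rho_1(r\,\cdot)\|_{L^{2^*}}+\|\nabla[\rho_1(r\,\cdot)]\|+\beta\|h_2(r\,\cdot)\|+\beta\|g(r\,\cdot)\|\le C\tilde J^{1/2}.
\end{equation}
After extraction, $H\rightharpoonup h_\infty(1-u)$ in $L^\infty(\R^d\times V)$ weak-$*$, where $u=1$ on $B_1\times V$. The function $u$ is bounded and belongs to $L^{2^*}+L^2$, hence to $L^{2^*}$. As $u\ne0$, (\ref{blow}) shows that $\liminf\tilde J>0$.

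Fix $\chi\in C_c^\infty(\R^d)$ equal to $1$ near $B_1$. Testing (\ref{m0}) against $\chi(x/r)$ gives
\begin{equation}\label{flux}
\tilde J=\int_{\R^d}\beta\av{vH}\cdot\nabla\chi\,dy+O(r^d).
\end{equation}

\emph{The case $\beta_0=+\infty$.} By (\ref{blow}), $u$ does not depend on $v$ and belongs to $\dot H^1$. Also, after extraction, $\beta\av{vH}$ has a weak limit $j_\infty$ in $L^2_{loc}$. Rescale (\ref{m0}) and (\ref{m1}), and pass to the limit in $|y|>1$. Since $g(r\,\cdot)\to0$ in $L^2_{loc}$, we find $\Div j_\infty=0$ and $j_\infty=h_\infty D\nabla u$ there. So $u$ is the minimizer defining $\capD$. By (\ref{flux}),
$$
\tilde J\to h_\infty\int D\nabla u\cdot\nabla\chi=h_\infty\capD .
$$

\emph{The case $0<\beta_0<+\infty$.} Let $\tau_1(y,v)\le+\infty$ be the free path length for the single hole $B_1$. For $|y|>1$, set
$$
u^0=e^{-\beta_0\tau_1},\qquad\cT\phi(y,v)=\int_0^{\tau_1}\beta_0e^{-\beta_0s}K\phi(y-sv,v)\,ds .
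$$
The mild form of the exterior problem is $\phi=u^0+\cT\phi$. The constant $1$ is a solution, and the smallest nonnegative solution is
\begin{equation}\label{ubeta}
u_{\beta_0}=\sum_{m\ge0}\cT^mu^0 .
\end{equation}
For fixed $t$ and locally in $|y|>1$, equation (\ref{h}) gives
$$
H=\ind_{\tau_1>t}e^{-\beta t}H(y-tv,v)+\int_0^{t\wedge\tau_1}\beta e^{-\beta s}KH(y-sv,v)\,ds+O(r\mu t).
$$
Pass to the weak limit, and then let $t\to+\infty$. We obtain $1-u=\cT(1-u)$, that is, $u=u^0+\cT u$. To conclude that $u=u_{\beta_0}$, we must show that $\cT^mu\to0$.

Let $\cT_0$ be the operator $\cT$ on the whole space, with $\tau_1$ replaced by $+\infty$. Then $|\cT^mu|\le\cT_0^m|u|$, and $\cT_0$ is a contraction in every $L^p$. Its Fourier symbol is $\beta_0(\beta_0+i\xi\cdot v)^{-1}K$. This compact operator attains its norm on $L^2(V)$. That norm is less than $1$ for $\xi\ne0$, because the scalar factor has modulus less than $1$ for a.e. $v$. Hence $\cT_0^m\to0$ strongly in $L^2$. By interpolation with $L^\infty$ and density, the same holds in $L^{2^*}$. Thus $u=u_{\beta_0}$.

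By (\ref{flux}) and Green's formula,
$$
\tilde J\to\beta_0h_\infty\int\av{v(1-u_{\beta_0})}\cdot\nabla\chi=\beta_0h_\infty\cC(\beta_0).
$$
This is the announced limit, and it is positive since $\liminf\tilde J>0$.
\end{proof}

\subsection{End of the proofs of Proposition \ref{coef} and Theorem \ref{mass}}

Let $d\ge3$, and let $\beta_n>0$ tend to $\beta_0\in[0,+\infty]$. Apply Proposition \ref{three} with $\beta=\beta_n$ fixed. We find $r_n\le1/n$ such that $\beta_nr_n^{-d}\ge n$ and such that $\la(1,r_n,\beta_n/r_n)\,r_n^{1-d}/\cC(\beta_n)$ is within $1/n$ of $1$. Now apply Proposition \ref{three} along this diagonal sequence. It gives $\cC(\beta_n)\to\cC(\beta_0)$ if $\beta_0<+\infty$, and $\beta_n\cC(\beta_n)\to\capD$ otherwise. This completes the proof of Proposition \ref{coef}.

If $\alpha_0<+\infty$, definition (\ref{Lambda}) now gives $\La\sim r^{d-1}\zeta(\alpha)$, so that $\la\sim\La$ by (\ref{BGrate}). If $\alpha_0=+\infty$, then $\zeta(\alpha)\to\omega$, and Propositions \ref{two} and \ref{three} give
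\begin{equation}\label{equiv}
\la\sim\La\asymp\mu .
\end{equation}
The sequence of parameters was arbitrary, so that statement (1) of Theorem \ref{mass} is proved. Statement (2) has been obtained in both cases. Statement (3) follows from (2) by linearity and density. Indeed, $\bS(t)$ is a contraction in $L^1$, $A_{\alpha_0}$ is bounded, and $\sup_t|e^{-\la t}-e^{-\La t}|\to0$.\qed

\section{The homogenized equation in the highly collisional regime}\label{HE}

\subsection{Long waves}

We use the method of oscillating test functions, as in \cite{CM}, with a test function built from $h$.

\begin{Lemma}\label{long}
Assume that $|\theta|^2\le C\nu\mu$ and $c\le\mu t\le C$. Then, in norm,
$$
S_0^\theta(t)=e^{-tD\theta\cdot\theta/\nu}\,\Pi+o(1),\qquad S^\theta(t)=e^{-\la t-tD\theta\cdot\theta/\nu}\,\Pi+o(1).
$$
\end{Lemma}

\begin{proof}
Notice that $|\theta|/\nu\to0$. Let $t_1$ be an intermediate time. We first check that $S_0^\theta(t_1)\to\Pi$ in norm. By Lemma \ref{mix}, it is enough to consider solutions $u(s,v)$ of $\pl_su+i\theta\cdot v\,u+\nu Lu=0$ with $\|u(0)\|\le1$. The energy estimate for $u-\av u$ gives $\|u-\av u\|\le e^{-c_0\nu s}+|\theta|/(c_0\nu)$. Since $|\pl_s\av u|\le|\theta|\,\|u-\av u\|$, the variation of $\av u$ on $[0,t_1]$ is at most $C(|\theta|/\nu+\mu t_1)\to0$. This proves the assertion.

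By (\ref{dom}) and Proposition \ref{expo}, $S^\theta(t_1)\to\Pi$ as well. Now set $u(s)=S^\theta(s)1$ and $z(s)=(u(s),1)$, so that $|u|\le1$. Writing $S^\theta(s)=S^\theta(t_1)S^\theta(s-2t_1)S^\theta(t_1)$, we see that
\begin{equation}\label{zPi}
\sup_{s\ge2t_1}\|S^\theta(s)-z(s)\Pi\|\to0 .
\end{equation}

It remains to find $z$. The function $h^*(x,v)=h(-x,v)$ vanishes on $\Gamma_+$ and solves $(-v\cdot\nabla_x+\nu L)h^*=\mu(1-h^*)$ in $\Omega\times V$. Set $\Psi=h^*(1-i\theta\cdot b/\nu)$. As $h^*$ and $v\cdot\nabla_xh^*$ are bounded in $\Omega\times V$, the function $\Psi$ belongs to the domain of the adjoint of the generator. Define
$$
q^*(x,v)=\int_Vk(v,v')\,(b(v')-b(v))\,(h^*(x,v')-h^*(x,v))\,dv' .
$$
Then $L(bh^*)=bLh^*+vh^*-q^*$. A direct computation gives $\frac d{ds}\int u\Psi=-\int u\,\Theta$, with
$$
\begin{aligned}
\Theta&=(-v\cdot\nabla_x+\nu L+i\theta\cdot v)\Psi\\
&=\mu(1-h^*)\Big(1-\frac{i\theta\cdot b}\nu\Big)+\frac{(\theta\cdot v)(\theta\cdot b)}\nu\,h^*+i\theta\cdot q^* .
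\end{aligned}
$$

We show that the last term is negligible. The function $\mathsf b(v)=\int k(v,v')|b(v')-b(v)|^2dv'$ is integrable. By the Cauchy-Schwarz inequality and (\ref{energy}), every bounded $\phi$ satisfies
$$
\Big|\int\phi\,\theta\cdot q^*\Big|\le|\theta|\sqrt{2(Lh,h)}\Big(\int|\phi|^2\mathsf b\Big)^{1/2}\le C\mu\Big(\int|\phi|^2\mathsf b\Big)^{1/2}.
$$
For $\phi=u(s)$ this is $O(\mu)$. For $\phi=u(s)-z(s)$ it is $o(\mu)$ uniformly in $s\ge2t_1$, because $\phi$ is then bounded and tends to $0$ in $\cH$ by (\ref{zPi}). Finally, $\int q^*=2\int\av{h^*Lb}=2\int j$. Integrating (\ref{m1}) on $\T$ gives $\nu|\int j|\le C\sqrt{r^{d-1}\mu}$. Hence $|\int\theta\cdot q^*|\le C\mu/\sqrt\alpha=o(\mu)$.

Thus $\int u\Theta=O(\mu)$ for all $s$. By (\ref{Jla}) and (\ref{zPi}), uniformly in $s\ge2t_1$,
$$
\int u\,\Theta=\bar h\,\big(\la+D\theta\cdot\theta/\nu\big)z(s)+o(\mu).
$$
Also $\int u\Psi=\bar hz(s)+o(1)$ uniformly in $s\ge0$, and $z(0)\to1$. Since $\mu t_1\to0$,
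$$
z(s)=1-\big(\la+D\theta\cdot\theta/\nu\big)\int_0^sz(s')ds'+o(1)\qquad\text{uniformly for }\mu s\le C.
$$
Gronwall's lemma and (\ref{zPi}) give the formula for $S^\theta$. The formula for $S_0^\theta$ follows from the same computation with $h^*=1$ and $\la=0$.
\end{proof}

\subsection{Proof of Theorem \ref{homog} (2) and of Corollary \ref{strange}}

By (\ref{equiv}), $\La t_*\to0$, and we may replace $\La$ with $\la$. We must prove that $\|S^\theta(t)-e^{-\la t}S_0^\theta(t)\|\to0$ for arbitrary sequences $\theta\in Y^*$ and $t\ge T$. After extraction, one of the following cases occurs.

If $\mu t\to0$, then $t$ is intermediate, and we use (\ref{dom}) and Proposition \ref{expo}.

If $\mu t\to+\infty$, both operators tend to $0$, by (\ref{dom}), Proposition \ref{expo} and (\ref{equiv}).

If $c\le\mu t\le C$ and $\varpi(\theta)/\mu\to+\infty$, choose an intermediate $t_1$ with $\varpi(\theta)t_1\to+\infty$. Then $\|S_0^\theta(t_1)\|\to0$ by Lemma \ref{mix}, and $\|S^\theta(t_1)\|\to0$ by the first case. Both semigroups are contractive, so that both operators tend to $0$ at time $t$.

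If $c\le\mu t\le C$ and $\varpi(\theta)\le C\mu$, then $|\theta|^2\le C\nu\mu$, because $1/\varpi(\theta)=\nu/|\theta|^2+1/\nu$ and $\mu/\nu\to0$. Lemma \ref{long} applies.

This proves the convergence in norm. For the last assertion of the theorem, take $T$ intermediate. By linearity and density, we may assume that $f^{in}$ is nonnegative, bounded and compactly supported. For $t\le T$, in the original variables,
$$
\|(\bS_0-\bS)(t)f^{in}\|_{L^2}^2\le\|f^{in}\|_{L^\infty}\big(M^{in}-M(T)\big)\to0
$$
by Theorem \ref{mass} (2). Since $\La T\to0$, the theorem follows.

Under the assumptions of Corollary \ref{strange} we have $\alpha\to+\infty$. Otherwise $\La\ge c\s$ along a subsequence, and $\s\La$ would be unbounded. Hence $f(\s t)-e^{-\mathsf mt}\bS_0(\s t)f^{in}\to0$ in $L^2$. It remains to use the classical diffusion approximation
$$
\bS_0(\s t)f^{in}\to e^{t\Div(D\nabla\,\cdot)}\av{f^{in}}.
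$$
Under our assumptions on $k$, it follows from Plancherel's theorem and the proof of the first formula of Lemma \ref{long}, with $\theta=\e\xi$ and with $\mu$ replaced by $\e/\s$.\qed

\section{Final remarks and open problems}\label{final}

Assumption (\ref{irr}) is not made in \cite{BCG}, and it is not used in the proof of Theorem \ref{homog} (1). Nor is it needed for (\ref{BGrate}). Indeed, by compactness, $\ker L$ is always spanned by the indicators of a finite partition of $V$. The equation decouples along this partition, and the spectral argument of section \ref{BG} applies to each piece.

Theorem \ref{mass} (2) requires some control of $f^{in}$ at infinity: for kernels satisfying only (\ref{kernel}) and (\ref{irr}), the mass of a datum in $L^1\cap L^\infty$ need not decay exponentially. To see this, fix $\e,a,\s$, a slab contained in $Z$, and a direction $v_0$ parallel to it. Set $\pi_j=2^{-(j+2)^2}$ for $j\ge0$. Choose disjoint sets $V_j\subset V$, $j\ge1$, shrinking to $v_0$, with $|V_j|=\pi_{j-1}+\pi_j$. Let $V_0$ be the rest of $V$. Define a symmetric kernel by
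$$
k=\frac{\pi_j}{|V_j||V_{j+1}|}\ \text{ on }V_j\times V_{j+1}\quad(j\ge0),\qquad k=\frac{|V_0|-\pi_0}{|V_0|^2}\ \text{ on }V_0\times V_0,
$$
and $k=0$ on the remaining blocks. Since $\sum\pi_j/\pi_{j-1}<+\infty$, it satisfies (\ref{kernel}) and (\ref{irr}). A collision changes the index $j$ by at most $1$. Hence there is an increasing sequence $j(m)$ such that a particle starting in the middle half of the slab, with velocity in $V_{j(m)}$, survives until time $m$ with probability at least $\frac12$. Choose subsets $X_m$ of that middle half with $|X_m||V_{j(m)}|=m^{-2}$. Then $f^{in}=\sum_m\ind_{X_m\times V_{j(m)}}$ is bounded and integrable, and $M(t)\ge c/t$ for $t\ge1$.

Two questions are left open. Our arguments give no rate of convergence for $\la/\La$, and it would be useful to have one for bounded kernels. When $\alpha\to0$, we have proved that $\la\sim\s$, but we have no analogue of Theorem \ref{mass} (2). Such a result would require information on free paths much longer than $\ell$, beyond what (\ref{MSlim}) provides.

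\end{document}
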